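\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\CC}{\mathcal C}
\newcommand{\CG}{\mathcal G}
\newcommand{\CU}{\mathcal U}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

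\title{A short proof of exhaustion for the supercuspidal representations
of $p$-adic classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stevens proved that, in odd residual characteristic, each irreducible
supercuspidal representation of a classical group is compactly induced from
a maximal simple type. Starting, as he does, from the theory of semisimple
characters, we give a short proof of this theorem and of the irreducibility
of the induced representations. The proof follows a single line in a
building. It needs no covers, no Hecke algebras and no division into cases.
\end{abstract}

\section*{Introduction}

Throughout, $p$ is an odd prime and $G$ is a classical group (symplectic,
unitary or special orthogonal) over a non-archimedean local field with
residue field of characteristic $p$. In~\cite{St08}, Stevens attached to
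explicit arithmetic data certain pairs $(J,\lambda)$, called maximal simple
types, and proved that each irreducible supercuspidal representation of $G$
has the form $\cInd_J^G\lambda$. The purpose of this paper is to give a much
shorter proof.

We take from the earlier paper~\cite{St05} the same things as~\cite{St08}
does: the construction and basic properties of semisimple characters, and the
fact that a supercuspidal representation contains one. No result
of~\cite{St08} is used. We prove that $\beta$-extensions exist, that the types
induce irreducibly, and that they account for all irreducible supercuspidal
representations. The types we obtain satisfy the additional condition by
which Miyauchi and Stevens~\cite{MS} corrected the original definition.

\medskip

The description of supercuspidal representations by compact induction was
developed by Howe~\cite{H} and carried out for $GL_N$ by Bushnell and
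Kutzko~\cite{BK}. For general reductive groups, level zero is due to
Morris~\cite{M2} and to Moy and Prasad~\cite{MP}. Yu's
construction~\cite{Y} is exhaustive for tame groups when $p$ is not too
small, by work of Kim~\cite{K} and Fintzen~\cite{F1}; this does not cover
classical groups for all odd $p$. Stevens' theorem was extended to modular
coefficients by Kurinczuk and Stevens~\cite{KS}, and to quaternionic forms by
Skodlerack~\cite{Sk}.

All the proofs of the theorem known to us use the theory of
covers~\cite{BK2}. One transports $\beta$-extensions between points of a
building, compares those coming from different vertices, and then applies
Morris's description of level zero Hecke algebras~\cite{M1} to find an
invertible element with prescribed support. This requires explicit Weyl group
elements and several cases, with extra ones for orthogonal groups. The recent
paper~\cite{HKSS} likewise appeals to covers for the fact that the semisimple
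characters in a cuspidal representation lie at vertices. None of these steps
is needed below.

\bigskip

Here is the argument. A skew semisimple character $\theta$ depends on an
element $\beta$ of the Lie algebra and on a point $x$ in the building of the
centralizer $G_E$ of $\beta$. It is a character of a group $H^1_x$, normalized
by a larger group $J_x$. A direction $\mu$ at $x$ determines opposite
unipotent radicals $U$, $U^-$ in $G$. If we push $x$ slightly in the direction
$\mu$, then $H^1_x$ grows to $(J_x\cap U)H^1_x$, and $\theta$ is extended
trivially across $J_x\cap U$. We use this observation three times.

First, the characters obtained from the various directions agree wherever two
of them are defined. This gives an extension of the Heisenberg representation
to a Sylow pro-$p$ subgroup which is compatible with its conjugates, and the
group-theoretic transfer extends it to a $\beta$-extension $\kappa$. We never
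have to compare $\beta$-extensions at different points.

Second, an irreducible representation $\lambda$ of $J_x$ containing $\theta$
is one of our types exactly when it has no $(J_x\cap U)$-fixed vector for any
non-zero $\mu$. An element $g\in G_E$ which moves $x$ and intertwines
$\lambda$ would produce such a vector, for the direction from $x$ to $gx$. So
$\lambda$ induces irreducibly.

Third, suppose that a representation $\pi$ has a non-zero
$(J_x\cap U)$-fixed vector transforming by $\theta$. We travel along the ray
from $x$ in the direction $\mu$ and average the vector over $J_y\cap U$ at
successive points $y$. By means of $\kappa$, each averaging operator is the
tensor product of an operator for a Heisenberg group and one for a finite
reductive group. The first is injective by inspection, and the second by a
theorem of Howlett and Lehrer~\cite{HL}. So the vector survives in the Jacquet
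module $\pi_U$, and $\pi$ is not supercuspidal.

\medskip

Several of these ideas have been used before. Reaching a Jacquet module by
successive averaging goes back to level zero~\cite{MP} and underlies Blondel's
injectivity criterion~\cite{Bl}. The closest precedent for the third step is
the work of Dat~\cite{D}. In order to prove second adjointness, he generalizes
the Howlett--Lehrer theorem to smooth integral models and applies it to
semisimple characters. Our Corollary~\ref{local}(ii) and
Proposition~\ref{jacquet} are statements of the same kind as his, but we
obtain them directly from the original theorem on finite groups. The second
step follows the geometric pattern of Fintzen's proof~\cite{F2} that Yu's
representations are irreducible. Extending from a Sylow subgroup is the method
of~\cite[\S5.2]{BK}, and the property by which we define $\beta$-extensions
resembles a well-known property of the Weil representation~\cite{G}. What we
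add is the observation that this one property suffices for both irreducibility
and exhaustion, together with a direct proof that it can be arranged.

\medskip

We do not discuss the uniqueness of the types, for which
see~\cite{KS,KSS}. Nor does the method give types and Hecke algebras for the
non-supercuspidal Bernstein components, for which see~\cite{MS}.

\tableofcontents

\section{Two results on finite groups}\label{S1}

All representations are smooth and complex. If a compact group $K$ acts on a
space $W$, then $e_K$ denotes averaging over $K$, a projection onto $W^K$. If
$\theta$ is a character of $K$, then $W^\theta$ is the subspace on which $K$
acts by $\theta$. An element $g$ \emph{intertwines} a representation $\sigma$
of $K$ if $\Hom_{K\cap{}^gK}(\sigma,{}^g\sigma)\ne0$. The remaining notation
of this section is local to it.

\begin{Theorem}[{\cite[Theorem 2.4]{HL}}]\label{HL}
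Let $\CG$ be the group of rational points of a connected reductive group over
a finite field, and let $\CU,\CU'$ be the unipotent radicals of two parabolic
subgroups with a common Levi component. Then right multiplication by
$e_{\CU'}$ is a bijection $\C[\CG]e_{\CU}\to\C[\CG]e_{\CU'}$.
\end{Theorem}

In particular $e_{\CU'}\in\C[\CG]e_{\CU}e_{\CU'}$, so that $e_{\CU}$ is
injective on $W^{\CU'}$ for every representation $W$ of $\CG$.

The next lemma is a variant of the focal subgroup theorem. It takes the place
of the cocycle argument in~\cite[Theorem 4.1]{St08} and of the examination of
groups of small rank in~\cite[Lemma 3.9]{St08}.

\begin{Lemma}\label{extend}
Let $K$ be a profinite group, $K^1$ an open normal pro-$p$ subgroup and $S$ a
Sylow pro-$p$ subgroup. Let $\sigma$ be a representation of $S$ which is
irreducible on $K^1$ and is intertwined by every element of $K$. Then $\sigma$
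extends to $K$.
\end{Lemma}

\begin{proof}
Let $\hat K$ be the group of pairs $(g,T)$, with $g\in K$ and $T$ an
automorphism of the space of $\sigma$, such that
\begin{equation}\label{conj}
T\sigma(s)T^{-1}=\sigma(gsg^{-1})
\end{equation}
for all $s\in K^1$. By the hypotheses and Schur's lemma, $\hat K$ is a central
extension of $K$ by $\C^\times$, and~\eqref{conj} holds for all
$s\in S\cap g^{-1}Sg$. The inverse image of $S$ is
$\hat S=\C^\times\times S'$, where $S'$ is the graph of $\sigma$. Let
$\psi:\hat S\to\C^\times$ be the projection, and let
$\psi^*:\hat K\to\C^\times$ be its transfer. This is the homomorphism
\[
\psi^*(k)=\prod_i\psi(k_i^{-1}k^{m_i}k_i),
\]
where the $k_i\hat S$ represent the orbits of $\langle k\rangle$ on
$\hat K/\hat S$ and the $m_i$ are their lengths. For $c\in\C^\times$ we have
$\psi^*(c)=c^m$, where $m=(K:S)$. For $k\in S'$, each $k_i^{-1}k^{m_i}k_i$
lies in $S'$ by~\eqref{conj}, so $\psi^*(k)=1$.

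Both $\dim\sigma$ and the order $q$ of $\det\sigma$ are powers of $p$, so
there are integers $a,b$ with $am+bq\dim\sigma=1$. The character
$\chi(g,T)=\psi^*(g,T)^a(\det T)^{bq}$ is then the identity on $\C^\times$ and
is trivial on $S'$. Hence $g\mapsto\chi(g,T)^{-1}T$ is a well-defined
representation of $K$ extending $\sigma$.
\end{proof}

We will also use the following consequence of Mackey's formula.
\begin{equation}\label{mackey}
\parbox{0.85\textwidth}{\emph{If characters of two open subgroups of a
profinite group $K$ agree on the intersection, then the representations of $K$
which they induce have an irreducible component in common.}}
\end{equation}

\section{Notations and preliminaries}\label{S2}

This section contains everything that we quote about buildings and semisimple
characters.

\subsection{Strata}

Let $F_0$ be a non-archimedean local field of residual characteristic $p$,
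with uniformizer $\varpi$, and let $F$ be $F_0$ or a quadratic extension of
it. Let $V$ be a finite-dimensional $F$-space with a nondegenerate
$\epsilon$-hermitian form $h$ relative to $F/F_0$. Write $a\mapsto\bar a$ for
the adjoint anti-involution of $A=\End_FV$. The isometry group is $G^+$, and
$G$ is the group of points of its identity component.

As in~\cite{MS}, we exclude the split group $SO_2\simeq F^\times$. This is
necessary, since its irreducible representations are characters and are not
induced from compact subgroups. The centre of $G$ is then compact.

We use the language of strata from~\cite[\S3.1]{St05}, and fix a skew
semisimple stratum $[\Lambda,n,0,\beta]$, possibly null. Thus
$\bar\beta=-\beta$, the algebra $E=F[\beta]$ is a sum of fields $E_i$, the
corresponding decomposition $V=\bigoplus_iV^i$ is orthogonal, and $\Lambda$ is
a self-dual $\fo_E$-lattice sequence. Let $B$ be the centralizer of $\beta$ in
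$A$, and put $G_E=B\cap G$ and $G_E^+=B\cap G^+$. The group $G_E$ is a product
of classical groups over finite extensions of $F_0$.

Every self-dual $\fo_E$-lattice sequence gives a skew semisimple stratum with
the same $\beta$. More generally, we have the following fact
from~\cite[\S3.1]{St05}.
\begin{itemize}
\item[(S1)] If $[\Lambda,n,r,\gamma]$ is semisimple, then so is
$[\Lambda',n,r,\gamma]$, for any $\fo_{F[\gamma]}$-lattice sequence $\Lambda'$
of the same period. The critical exponent $k_0(\gamma,\Lambda)$, divided by
the period, does not depend on $\Lambda$.
\end{itemize}

\subsection{Buildings}

We index a self-dual lattice sequence so that the dual of $\Lambda(k)$ is
$\Lambda(1-k)$. If $\varpi\Lambda(k)=\Lambda(k+e)$, we replace $\Lambda$ by the
lattice function $x(r)=\Lambda(\lceil er\rceil)$, $r\in\mathbb R$. Let $X$ be
the set of functions obtained in this way from self-dual $\fo_E$-lattice
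sequences. It is the set of rational points of the enlarged building of $G_E$
(see~\cite{BS}). For $x\in X$ put
\[
\fa_r(x)=\{a\in A: a\,x(s)\subseteq x(s+r)\text{ for all }s\},\qquad
\fa_{r+}(x)=\bigcup_{s>r}\fa_s(x),
\]
and $\fb_0(x)=B\cap\fa_0(x)$, $G_{x,0+}=G\cap(1+\fa_{0+}(x))$. Let $K_x$ and
$K_x^+$ be the stabilizers of $x$ in $G_E$ and $G_E^+$, and put
$K_x^1=G_E\cap G_{x,0+}$. The quotient $\CG_x=K_x/K_x^1$ is a finite reductive
group. Its identity component $\CG_x^\circ$ has $2$-power index in
$K_x^+/K_x^1$, and the inverse image $K_x^\circ$ of $\CG_x^\circ$ is a
parahoric subgroup of $G_E$.

\begin{Definition}
A \emph{direction} $\mu$ at $x$ is a grading $V=\bigoplus_{k\in\Z}V_k$ by
$E$-submodules such that $h(V_k,V_l)=0$ for $k+l\ne0$, and
$x(r)=\bigoplus_k(x(r)\cap V_k)$ for all $r$. We write $\mu=0$ if $V=V_0$, and
$-\mu$ for the opposite grading.
\end{Definition}

In other words, $\mu$ is a cocharacter of a maximal split torus of $G_E$ whose
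apartment contains $x$. It induces a grading $A=\bigoplus_kA_k$, where $A_k$
maps each $V_l$ into $V_{l+k}$, and we have $\bar A_k=A_k$. Put
\[
M=G\cap A_0,\qquad U=U_\mu=G\cap(1+A_{>0}),\qquad U^-=U_{-\mu},\qquad P=MU.
\]
If $\mu\ne0$ then $P$ is a proper parabolic subgroup of $G$, since the centre
of $G$ is compact. For $t\in\Q$, define $x+t\mu\in X$ by
$(x+t\mu)(r)=\bigoplus_k(x(r-tk)\cap V_k)$. Then $\mu$ is also a direction at
$x+t\mu$, and
\begin{equation}\label{shift}
\fa_r(x+t\mu)=\bigoplus_k\bigl(A_k\cap\fa_{r-tk}(x)\bigr).
\end{equation}
Write $\CU_\mu$ for the image of $K_x\cap U_\mu$ in $\CG_x$. We need four
standard facts from Bruhat--Tits theory (see~\cite{T,BT,BS}).
\begin{itemize}
\item[(B1)] Any two points lie in an apartment. So each $y\in X$ is $x+t\mu$,
for some direction $\mu$ at $x$ and some rational $t>0$.
\item[(B2)] The groups $\CU_\mu$ and $\CU_{-\mu}$ are the unipotent radicals of
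opposite parabolic subgroups of $\CG_x^\circ$. Every parabolic subgroup of
$\CG_x^\circ$ arises in this way.
\item[(B3)] We have $\CU_\mu\ne1$ for all $\mu\ne0$ if and only if $G_E$ has
compact centre and $K_x^\circ$ is a maximal parahoric subgroup. In this case
we call $x$ a \emph{vertex}.
\item[(B4)] There are points $y\in X$ with $\fa_0(y)\subseteq\fa_0(x)$ and with
$\fb_0(y)$ a minimal self-dual order. For any such $y$, the group $K_y^\circ$
is an Iwahori subgroup, so $K_y^1$ is a Sylow pro-$p$ subgroup of $K_x^+$.
\end{itemize}

\subsection{Semisimple characters}\label{S2.3}

We recall the orders $\fH(\beta,\Lambda)\subseteq\fJ(\beta,\Lambda)$
of~\cite[\S3.2]{St05}, which are defined for any semisimple stratum
$[\Lambda,n,0,\beta]$, skew or not. If $\beta\in F$ then both are
$\fa_0(\Lambda)$. Otherwise put $r=-k_0(\beta,\Lambda)$, the least level at
which $[\Lambda,n,r,\beta]$ fails to be semisimple. Choose a semisimple stratum
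$[\Lambda,n,r,\gamma]$ with $\beta-\gamma\in\fa_{-r}(\Lambda)$ and with
$\gamma$ preserving each $V^i$. Then
\begin{equation}\label{recursion}
\begin{aligned}
\fH(\beta,\Lambda)&=\bigl(B\cap\fa_0(\Lambda)\bigr)+
 \bigl(\fH(\gamma,\Lambda)\cap\fa_{\lfloor r/2\rfloor+1}(\Lambda)\bigr),\\
\fJ(\beta,\Lambda)&=\bigl(B\cap\fa_0(\Lambda)\bigr)+
 \bigl(\fJ(\gamma,\Lambda)\cap\fa_{\lceil r/2\rceil}(\Lambda)\bigr).
\end{aligned}
\end{equation}
These orders do not depend on the choice of $\gamma$. The existence of
$\gamma$ is~\cite[Proposition 3.4]{St05}, which gives more.
\begin{itemize}
\item[(S2)] Given a decomposition of each $V^i$ into $E_i$-lines which splits
$\Lambda$, one can choose $\gamma$ to preserve each of these lines.
\end{itemize}

For our skew stratum, the orders are stable under the involution and depend
only on the point $x\in X$. We call them $\fH_x$ and $\fJ_x$, and write
$\fH^1_x$ and $\fJ^1_x$ for their intersections with $\fa_{0+}(x)$. Put
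\[
H^1_x=G\cap(1+\fH^1_x),\quad J^1_x=G\cap(1+\fJ^1_x),\quad
J_x=G\cap\fJ_x^\times,\quad J^+_x=G^+\cap\fJ_x^\times .
\]
Then $J_x=K_xJ^1_x$, $J_x^+=K_x^+J^1_x$ and $J_x/J^1_x=\CG_x$. Let $\CC(x)$ be
the set of skew semisimple characters of $H^1_x$. We need only the following
properties of them.

\begin{Proposition}[{\cite[\S\S3.5--3.6]{St05}}]\label{theta}
Let $\theta\in\CC(x)$.
\begin{enumerate}
\item The group $J^+_x$ normalizes $H^1_x$ and $\theta$. The set of elements
of $G$ which intertwine $\theta$ is $J^1_xG_EJ^1_x$.
\item The group $J^1_x/H^1_x$ is abelian and $(a,b)\mapsto\theta([a,b])$ is a
nondegenerate pairing on it. There is a unique irreducible representation
$\eta$ of $J^1_x$ containing $\theta$.
\item For each $y\in X$ there is a character $\theta_y\in\CC(y)$, the
\emph{transfer} of $\theta$, which agrees with $\theta$ on $H^1_x\cap H^1_y$.
\end{enumerate}
\end{Proposition}

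\begin{Theorem}[{\cite[Theorem 5.1]{St05}}]\label{contains}
Each irreducible supercuspidal representation of $G$ contains a skew
semisimple character, for some skew semisimple stratum.
\end{Theorem}

In level zero the stratum is null and the character is trivial. For a special
orthogonal group, one applies the cited theorem to an irreducible
representation of $G^+$ containing the given one, and conjugates by $G^+$ if
necessary. An erratum to one ingredient of its proof appears in an appendix
to~\cite{Sk}.

\section{Iwahori factorizations}\label{S3}

Fix $x\in X$ and a direction $\mu$ at $x$. For $t\in\Q$, put $x_t=x+t\mu$ and
abbreviate the subscript $x_t$ to $t$. Put
\[
N_t=J_t\cap U,\qquad N_t^-=J_t\cap U^-.
\]

\subsection{The groups along a line}

\begin{Lemma}\label{formula}
There are graded subalgebras $B=B_0,B_1,\dots,B_d=A$ and rational numbers
$0=s_0<\dots<s_d$ such that, for all $t$,
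\[
\fJ_t=\sum_{i=0}^d\bigl(B_i\cap\fa_{s_i}(x_t)\bigr),\qquad
\fH^1_t=\sum_{i=0}^d\bigl(B_i\cap\fa_{s_i+}(x_t)\bigr).
\]
\end{Lemma}

\begin{proof}
Represent $x$ by a lattice sequence $\Lambda$ with
$\varpi\Lambda(k)=\Lambda(k+e)$. Iterating the construction of~\S\ref{S2.3}
gives elements $\beta=\gamma_0,\gamma_1,\dots,\gamma_d\in F$ and integers
$0=r_0<r_1<\dots<r_d$, where $r_i=-k_0(\gamma_{i-1},\Lambda)$ for $i\geq1$. We
may take every $\gamma_i$ in $A_0$. Indeed, if $\gamma_{i-1}\in A_0$ then the
$V_k$ are $F[\gamma_{i-1}]$-modules which split $\Lambda$, and we apply~(S2) to
a decomposition into lines which refines them. Let $B_i$ be the centralizer of
$\gamma_i$, which is graded, and put $s_i=r_i/2e$. Unwinding~\eqref{recursion}
gives the formulas for $t=0$.

Given $t$, rescale $\Lambda$ so that $x_t$ is represented by a sequence
$\Lambda'$ of the same period; this does not change the $s_i$. On each $V_k$,
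the sequence $\Lambda'$ is a shift of $\Lambda$. So $\Lambda'$ is an
$\fo_{F[\gamma_i]}$-lattice sequence for every $i$, and $\Lambda$, $\Lambda'$
induce the same filtration on $A_0$. By~(S1), the same $\gamma_i$ and $r_i$
can therefore be used in~\eqref{recursion} for $\Lambda'$.
\end{proof}

\begin{Proposition}\label{line}
\begin{enumerate}
\item We have $H^1_t=(H^1_t\cap U)(H^1_t\cap M)(H^1_t\cap U^-)$, and likewise
for $J^1_t$. The group $H^1_t\cap M$ is independent of $t$.
\item If $s<t$ then $N_s\subseteq H^1_t\cap U\subseteq N_t$. The union of the
$N_t$ is $U$.
\item There is a rational number $\delta>0$ such that, for $s\in\delta\Z$ and
$s<t<s+\delta$,
\[
H^1_t=N_sH^1_s=N^-_{s+\delta}H^1_{s+\delta}.
\]
\item The image of $J_x\cap U$ in $\CG_x$ is $\CU_\mu$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Put $\fj_k(r)=\sum_i\bigl(B_i\cap A_k\cap\fa_{s_i+r}(x)\bigr)$. This is a
decreasing, left continuous step function of $r$, whose jumps lie in
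$\frac1{2e}\Z$. By Lemma~\ref{formula} and~\eqref{shift},
\begin{equation}\label{graded}
\fJ_t=\bigoplus_k\fj_k(-kt),\qquad \fH^1_t=\bigoplus_k\fj_k((-kt)+).
\end{equation}

(i) The rings $\fH^1_t$ and $\fJ^1_t$ are graded, so $1+\fH^1_t$ and
$1+\fJ^1_t$ have Iwahori decompositions, by row and column operations
(see~\cite[10.4]{BH}). The decomposition of an element is unique, and
$g\mapsto\bar g^{-1}$ preserves the three factors. Hence the components of an
element of $G$ lie in $G$. The degree zero terms of~\eqref{graded} do not
involve $t$.

(ii) The inclusions are clear from~\eqref{graded}. Since $B_d=A$, the union of
the $\fj_k(r)$ is $A_k$, which gives the last assertion.

(iii) Choose $\delta$ so that $\frac1{2e}\Z\subseteq k\delta\Z$ whenever
$k\ne0$ and $A_k\ne0$. For these $k$, the function $\fj_k$ has no jump strictly
between $-ks$ and $-k(s+\delta)$. So~\eqref{graded} gives
\[
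H^1_t\cap U=N_s=H^1_{s+\delta}\cap U,\qquad
H^1_t\cap U^-=H^1_s\cap U^-=N^-_{s+\delta},
\]
and we conclude by (i).

(iv) An element of $J_x\cap U$ is the Cayley transform
$(1+\frac a2)(1-\frac a2)^{-1}$ of a skew element $a\in\fJ_x\cap A_{>0}$.
Modulo $\fa_{0+}(x)$, this $a$ is congruent to some
$b\in\fb_0(x)\cap A_{>0}$. Replacing $b$ by $(b-\bar b)/2$, we may assume it is
skew. Its Cayley transform then lies in $K_x\cap U$ and has the same image in
$\CG_x$.
\end{proof}

\subsection{The characters along a line}

The next lemma is well known for semisimple characters
(cf.~\cite[Proposition 5.5]{St08}, \cite[7.7]{D}). It follows from their
intertwining alone.

\begin{Lemma}\label{trivial}
A character $\phi$ of $H^1_t$ which is intertwined by all of $G_E$ is trivial
on $H^1_t\cap U$ and on $H^1_t\cap U^-$.
\end{Lemma}

\begin{proof}
Let $z\in G_E$ act on $V_k$ by $\varpi^k$. For $u\in H^1_t\cap U$, the elements
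$z^muz^{-m}$ tend to $1$ as $m\to\infty$. So $\phi(u)=\phi(z^muz^{-m})=1$ for
large $m$. For $U^-$, use $z^{-1}$.
\end{proof}

Let $\theta\in\CC(x)$, and let $\theta_t$ be its transfer to $x_t$. Then
$\theta_t$ is trivial on the two outer factors of $H^1_t$ and equals $\theta$
on $H^1_t\cap M=H^1_x\cap M$. Consequently any two of the $\theta_t$ agree
where both are defined. With $s,t$ as in Proposition~\ref{line}(iii), we
deduce that, for any representation $\pi$ of $G$,
\begin{equation}\label{step}
(\pi^{\theta_s})^{N_s}=\pi^{\theta_t}
=(\pi^{\theta_{s+\delta}})^{N^-_{s+\delta}}.
\end{equation}

We now let the direction vary. Put
\[
N_\mu=J_x\cap U_\mu,\qquad H_\mu=N_\mu H^1_x,
\]
and let $\theta_\mu$ be the extension of $\theta$ to $H_\mu$ which is trivial
on $N_\mu$. It exists because, for $0<t<\delta$, we have $H_\mu=H^1_t$ and can
take $\theta_\mu=\theta_t$.

\begin{Lemma}\label{agree}
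For any directions $\mu,\nu$ at $x$, the characters $\theta_\mu$ and
$\theta_\nu$ agree on $H_\mu\cap H_\nu$.
\end{Lemma}

\begin{proof}
Write $H_\nu=H^1_y$, with $y=x+t\nu$ and $t>0$ small. Let $\theta'$ be the
transfer to $y$ of the semisimple character $\theta_\mu$. It agrees with
$\theta_\mu$ on $H_\mu\cap H_\nu$, so it extends $\theta$. It is trivial on
$N_\nu$ by Lemma~\ref{trivial}. Hence $\theta'=\theta_\nu$.
\end{proof}

\section{Beta extensions}\label{S4}

Fix any $x\in X$ and $\theta\in\CC(x)$, let $\eta$ be as in
Proposition~\ref{theta}(ii), and omit the subscript $x$ from the groups. For a
direction $\mu$ at $x$, put
\[
N^1_\mu=J^1\cap U_\mu,\qquad S_\mu=N_\mu J^1.
\]
By Proposition~\ref{line}(iv), $S_\mu$ is the inverse image of $\CU_\mu$ in
$J$.

\subsection{Heisenberg extensions}

\begin{Lemma}\label{heis}
\begin{enumerate}
\item The space $\eta^{N^1_\mu}$ is non-zero, and $e_{N^1_{-\mu}}$ is injective
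on it.
\item There is an extension $\eta_\mu$ of $\eta$ to $S_\mu$ in which $N_\mu$
acts trivially on $\eta^{N^1_\mu}$.
\item The only irreducible representation of $S_\mu$ containing $\theta_\mu$ is
$\eta_\mu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $L$, $L^0$, $L^-$ be the images in $J^1/H^1$ of $N^1_\mu$, $J^1\cap M$,
$N^1_{-\mu}$. By Proposition~\ref{line}(i),
$J^1/H^1=L\oplus L^0\oplus L^-$. Since
\[
[N^1_\mu,J^1\cap P]\subseteq H^1\cap U\subseteq\ker\theta,
\]
the subgroup $L$ is orthogonal to $L\oplus L^0$ under the commutator pairing.
Likewise $L^-$ is orthogonal to $L^-\oplus L^0$. By nondegeneracy, $L$ and
$L^-$ are in perfect duality.

Now $H^1$ acts on $\eta$ by $\theta$, so $N^1_\mu$ and $N^1_{-\mu}$ act through
$L$ and $L^-$. By the duality, $L^-$ permutes simply transitively the
eigenspaces attached to the characters of $L$. That is,
\begin{equation}\label{eigen}
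\eta=\bigoplus_{u\in L^-}u\,\eta^{N^1_\mu}.
\end{equation}
Both assertions follow.

(ii) By~\eqref{eigen}, $\eta$ is induced from the representation $\rho$ of
$Q=(J^1\cap P)H^1$ on $\eta^{N^1_\mu}$. The group $N_\mu$ normalizes $Q$. It
also satisfies $\rho(uqu^{-1})=\rho(q)$ for $u\in N_\mu$ and $q\in Q$, because
$[N_\mu,J^1\cap P]\subseteq N^1_\mu$ and $N_\mu$ normalizes $\theta$. As
$N_\mu\cap Q=N^1_\mu$, we can extend $\rho$ to $N_\mu Q$ by letting $N_\mu$ act
trivially. Let $\eta_\mu$ be the representation of $S_\mu$ induced by this
extension. Since $N_\mu Q\cap J^1=Q$, it restricts to $\eta$, and it has the
required property.

(iii) By (i) and (ii), $\eta_\mu$ contains $\theta_\mu$. Any irreducible
representation of $S_\mu$ containing $\theta$ is $\eta_\mu\otimes\tau$, with
$\tau$ an irreducible representation of $\CU_\mu$. Its space of $N_\mu$-fixed
vectors is $\eta^{N^1_\mu}\otimes\tau^{\CU_\mu}$, which is zero unless $\tau$
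is trivial.
\end{proof}

\begin{Lemma}\label{compatible}
For any directions $\mu,\nu$ at $x$, the restrictions of $\eta_\mu$ and
$\eta_\nu$ to $D=S_\mu\cap S_\nu$ are equivalent.
\end{Lemma}

\begin{proof}
By Lemma~\ref{heis}(iii), $\Ind_{H_\mu}^{S_\mu}\theta_\mu$ is a multiple of
$\eta_\mu$. Its restriction to $D$ contains $\Ind_{H_\mu\cap D}^D\theta_\mu$,
which is therefore a multiple of the irreducible representation $\eta_\mu|_D$.
The same holds for $\nu$. Now apply Lemma~\ref{agree} and~\eqref{mackey}.
\end{proof}

\subsection{Existence of beta extensions}

\begin{Definition}\label{betadef}
A \emph{$\beta$-extension} of $\eta$ is a representation $\kappa$ of $J^+$ such
that $\kappa|_{S_\mu}\simeq\eta_\mu$ for every direction $\mu$ at $x$. We use
the same name for its restriction to $J$.
\end{Definition}

We check in~\S\ref{S4.3} that this agrees with the definition in~\cite{St08}.
By~(B2), there is a direction $\mu$ for which $\CU_\mu$ is the unipotent
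radical of a Borel subgroup of $\CG^\circ$. As $p$ is odd, $S_\mu$ is then a
Sylow pro-$p$ subgroup of $J^+$.

\begin{Theorem}[cf.\ {\cite[Theorem 4.1]{St08}}]\label{beta}
Suppose $S_\mu$ is a Sylow pro-$p$ subgroup of $J^+$. Then $\eta_\mu$ extends
to $J^+$, and its extensions are exactly the $\beta$-extensions of $\eta$.
\end{Theorem}

\begin{proof}
Let $g\in K^+$. Then $g\mu$ is a direction at $x$, with ${}^gS_\mu=S_{g\mu}$
and ${}^g\theta_\mu=\theta_{g\mu}$. So ${}^g\eta_\mu\simeq\eta_{g\mu}$ by
Lemma~\ref{heis}(iii), and $g$ intertwines $\eta_\mu$ by
Lemma~\ref{compatible}. Since $J^+=K^+J^1$, all of $J^+$ intertwines
$\eta_\mu$, and Lemma~\ref{extend} gives an extension.

Let $\kappa$ be any extension, and let $\nu$ be any direction. By Sylow's
theorem, $S_\nu\subseteq S_{g\mu}$ for some $g\in K^+$. Then
$\kappa|_{S_{g\mu}}\simeq{}^g\eta_\mu\simeq\eta_{g\mu}$, and this restricts to
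$\eta_\nu$ by Lemma~\ref{compatible}. So $\kappa$ is a $\beta$-extension. The
converse holds by definition.
\end{proof}

\begin{Corollary}\label{local}
Let $\kappa$ be a $\beta$-extension, and let $W$ be a representation of $J$ on
which $H^1$ acts by $\theta$. Then $W\simeq\kappa\otimes\tau$ for some
representation $\tau$ of $\CG$, and for each direction $\mu$ at $x$:
\begin{enumerate}
\item $W^{N_\mu}=\kappa^{N^1_\mu}\otimes\tau^{\CU_\mu}$;
\item $e_{N_\mu}$ is injective on $W^{N_{-\mu}}$.
\end{enumerate}
\end{Corollary}

\begin{proof}
The restriction of $W$ to $J^1$ is a multiple of $\eta$, so we may take
$\tau=\Hom_{J^1}(\kappa,W)$. The group $N^1_\mu$ acts trivially on $\tau$, and
$N_\mu$ acts trivially on $\kappa^{N^1_\mu}$. Writing
$e_{N_\mu}=e_{N_\mu}e_{N^1_\mu}$, we see that $e_{N_\mu}$ acts on
$\kappa\otimes\tau$ as
\[
e_{N^1_\mu}\otimes e_{\CU_\mu}.
\]
This gives (i). The first factor is injective on $\kappa^{N^1_{-\mu}}$ by
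Lemma~\ref{heis}(i), applied to $-\mu$. The second is injective on
$\tau^{\CU_{-\mu}}$ by~(B2) and Theorem~\ref{HL}. This gives (ii).
\end{proof}

\subsection{Comparison with the original definition}\label{S4.3}

In~\cite[Proposition 3.7, Theorem 4.1]{St08}, $\beta$-extensions are defined as
follows when $\fb_0(x)$ is maximal. Take $y$ as in~(B4), and let $\eta_y$ be
the irreducible representation of $J^1_y$ containing $\theta_y$. There is a
unique extension of $\eta$ to $K^1_yJ^1$ which induces the same irreducible
representation of $G_{y,0+}$ as $\eta_y$ does. A $\beta$-extension is any
further extension of it to $J^+$. By Theorem~\ref{beta}, the following lemma
shows that the two definitions coincide, whichever $y$ is chosen.

\begin{Lemma}\label{compare}
Let $y=x+t\mu$, with $t>0$, and suppose $\fa_0(y)\subseteq\fa_0(x)$. Then
$K^1_yJ^1=S_\mu$. Moreover, $\eta_\mu$ is the unique extension of $\eta$ to
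this group which induces the same representation of $R=G_{y,0+}$ as $\eta_y$,
and that representation is irreducible.
\end{Lemma}

\begin{proof}
We have $\fa_{0+}(x)\subseteq\fa_{0+}(y)\subseteq\fa_0(x)$. Comparing graded
pieces by~\eqref{shift}, we find
\[
\fa_{0+}(y)=\fa_{0+}(x)+\bigl(A_{>0}\cap\fa_0(x)\bigr).
\]
Hence $K^1_y=(K_x\cap U)K^1_x$, by the Iwahori decomposition, and
$K^1_yJ^1=S_\mu\subseteq R$.

An element of $R$ which intertwines $\theta$ lies in
$J^1G_EJ^1\cap R=J^1K^1_yJ^1=S_\mu$. So, by Mackey's criterion, inequivalent
extensions of $\eta$ to $S_\mu$ induce inequivalent irreducible
representations of $R$. In the same way, $\eta_y$ induces irreducibly to $R$.
Finally, $\Ind_{H_\mu}^R\theta_\mu$ is a multiple of $\Ind_{S_\mu}^R\eta_\mu$,
and $\Ind_{H^1_y}^R\theta_y$ is a multiple of $\Ind_{J^1_y}^R\eta_y$. The
characters $\theta_\mu$ and $\theta_y$ belong to points of the same line, so
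they agree where both are defined. We conclude by~\eqref{mackey}.
\end{proof}

\section{Intertwining and supercuspidal representations}\label{S5}

An irreducible representation $\tau$ of $\CG_x$ is called \emph{cuspidal} if
one, and hence every, irreducible component of its restriction to
$\CG_x^\circ$ is cuspidal.

\begin{Definition}[cf.\ {\cite[Definition 6.17]{St08}, \cite{MS}}]\label{type}
A \emph{maximal simple type} is a pair $(J_x,\kappa\otimes\tau)$, where
$\fb_0(x)$ is a maximal self-dual order, $\kappa$ is a $\beta$-extension
attached to some $\theta\in\CC(x)$, and $\tau$ is an irreducible cuspidal
representation of $\CG_x$. It is a \emph{cuspidal type} if, in addition, $x$ is
a vertex.
\end{Definition}

\begin{Lemma}\label{criterion}
Let $\lambda$ be an irreducible representation of $J_x$ containing
$\theta\in\CC(x)$. Then $(J_x,\lambda)$ is a cuspidal type if and only if
$\lambda^{N_\mu}=0$ for every direction $\mu\ne0$ at $x$.
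\end{Lemma}

\begin{proof}
Write $\lambda=\kappa\otimes\tau$, with $\kappa$ a $\beta$-extension. By
Corollary~\ref{local}(i) and Lemma~\ref{heis}(i), the condition says that
$\tau^{\CU_\mu}=0$ for all $\mu\ne0$. By~(B2) and~(B3), this holds if and only
if $x$ is a vertex and $\tau$ is cuspidal.

It remains to check that $\fb_0(x)$ is maximal when $x$ is a vertex. Suppose
$\fb_0(x)\subseteq\fb_0(y)$, and write $y=x+t\mu$ with $t>0$. Then
$\fb_0(x)\cap A_{<0}\subseteq\fa_{0+}(x)$ by~\eqref{shift}, so $\CU_{-\mu}=1$.
Hence $\mu=0$ and $y=x$.
\end{proof}

\begin{Proposition}[cf.\ {\cite[Proposition 6.18]{St08}}]\label{intertwining}
Let $(J_x,\lambda)$ be a cuspidal type. Then every $g\in G$ which intertwines
$\lambda$ lies in $J_x$.
\end{Proposition}

\begin{proof}
The element $g$ intertwines $\theta$, so by Proposition~\ref{theta}(i) we may
assume that $g\in G_E$. Suppose $gx\ne x$, and write $gx=x+t\mu$ with
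$\mu\ne0$ and $t>0$. By Proposition~\ref{line}(ii),
\[
N_\mu\subseteq H^1_{gx}={}^gH^1_x.
\]
The character ${}^g\theta$ of this group is intertwined by $G_E$, so it is
trivial on $N_\mu$ by Lemma~\ref{trivial}. Thus $N_\mu$ is a subgroup of
$J_x\cap{}^gJ_x$ which acts trivially on ${}^g\lambda$. As $g$ intertwines
$\lambda$, we get $\lambda^{N_\mu}\ne0$, contrary to Lemma~\ref{criterion}.
Hence $gx=x$, and $g\in K_x\subseteq J_x$.
\end{proof}

An irreducible representation of a compact open subgroup which is intertwined
only by that subgroup induces to an irreducible supercuspidal
representation~\cite[Proposition 1.5]{C}. With Frobenius reciprocity, this
gives:

\begin{Corollary}\label{construct}
Let $(J_x,\lambda)$ be a cuspidal type. Then $\pi=\cInd_{J_x}^G\lambda$ is
irreducible and supercuspidal, and it is the only irreducible representation
of $G$ containing $\lambda$. In particular, $(J_x,\lambda)$ is a
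$[G,\pi]_G$-type in the sense of~\cite{BK2}.
\end{Corollary}

\section{Exhaustion}\label{S6}

\subsection{Jacquet modules}

\begin{Proposition}\label{jacquet}
Let $\pi$ be any representation of $G$, let $\theta\in\CC(x)$, and let $\mu$ be
a direction at $x$. Then $(\pi^\theta)^{N_\mu}$ maps injectively to the Jacquet
module $\pi_{U_\mu}$.
\end{Proposition}

\begin{proof}
We use the notation of~\S\ref{S3}. Let $v$ be a non-zero vector in
$(\pi^\theta)^{N_\mu}$. For $s=0,\delta,2\delta,\dots$, put $v_s=e_{N_s}v$. We
show by induction that
\[
0\ne v_s\in(\pi^{\theta_s})^{N_s}.
\]
This is true for $s=0$, since $v_0=v$. Suppose it is true for $s$, and put
$s'=s+\delta$. By~\eqref{step}, $v_s$ lies in $(\pi^{\theta_{s'}})^{N^-_{s'}}$.
Apply Corollary~\ref{local}(ii) at the point $x_{s'}$, to the representation
$W=\pi^{\theta_{s'}}$ of $J_{s'}$. It shows that $e_{N_{s'}}v_s$ is a non-zero
element of $(\pi^{\theta_{s'}})^{N_{s'}}$. Since $N_s\subseteq N_{s'}$, this
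element is $v_{s'}$, which completes the induction.

By Proposition~\ref{line}(ii), the $N_s$ form an increasing sequence of compact
open subgroups of $U_\mu$ whose union is $U_\mu$. A vector with zero image in
$\pi_{U_\mu}$ is therefore killed by $e_{N_s}$ for large $s$. So the image of
$v$ is non-zero.
\end{proof}

\subsection{Conclusions}

\begin{Theorem}[{\cite[Theorem 7.14]{St08}}]\label{main}
Every irreducible supercuspidal representation $\pi$ of $G$ is equivalent to
$\cInd_J^G\lambda$ for some maximal simple type $(J,\lambda)$, which is
moreover a cuspidal type.

More precisely, if $\theta\in\CC(x)$ is any skew semisimple character contained
in $\pi$, then $x$ is a vertex, and one may take $J=J_x$ and $\lambda$ to be
any irreducible subrepresentation of $\pi^\theta$.
\end{Theorem}

\begin{proof}
By Theorem~\ref{contains}, $\pi$ contains a skew semisimple character. Let
$\theta\in\CC(x)$ be any such character, and let $\lambda$ be an irreducible
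$J_x$-subrepresentation of $\pi^\theta$. If $\mu\ne0$ is a direction at $x$,
then $\pi_{U_\mu}=0$ because $\pi$ is supercuspidal. So $\lambda^{N_\mu}=0$ by
Proposition~\ref{jacquet}. By Lemma~\ref{criterion}, $(J_x,\lambda)$ is a
cuspidal type, and Corollary~\ref{construct} gives
$\pi\simeq\cInd_{J_x}^G\lambda$.
\end{proof}

The second assertion also shows that the correction made in~\cite{MS} is
forced: a maximal simple type occurs in a supercuspidal representation only if
it is a cuspidal type.

\end{document}
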